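\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SMod}{SMod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\Min}{Min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wx}{\widetilde{x}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\p}[1]{\medskip\noindent {\bf #1.}}

\title{Anchors, Isotopy, and Partially Ramified Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Winarski proved that a finite branched cover of surfaces has the Birman--Hilden property if every preimage of every branch point is ramified. We show that a condition at a single ramified point is enough. In particular, one branch point may have $u$ unramified preimages if all ramification numbers over the other branch points are at least $u+2$; Winarski's theorem is the case $u=0$. We also determine which covers with a simple branch point have the property, and we show that the weak curve lifting property does not imply it, the first counterexamples occurring in degree four. The main proof compares the circular order of arcs at a branch point with the circle at infinity of the cover.
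\end{abstract}
\maketitle

\section{Introduction}
Lifting homeomorphisms through a covering map is a basic source of injective homomorphisms from finite-index subgroups of one mapping class group to another. For branched covers, the known general injectivity theorems assume that all preimages of branch points are ramified. Our purpose is to prove a theorem that allows unramified preimages.

A {\it surface} will be a closed, connected, oriented 2-manifold with finitely many points removed, and homeomorphisms will preserve orientation. Let $p:\wX\to X$ be a finite, possibly branched, cover of surfaces with $\chi(\wX)<0$, and let $B\subset X$ be its set of branch points. The mapping class group $\Mod(X)$ is taken relative to $B$, whereas no points of $\wX$ are marked. The classes that lift to $\wX$ form a finite-index subgroup $\LMod(X)$ of $\Mod(X)$, and their lifts form a subgroup $\SMod(\wX)$ of $\Mod(\wX)$. Lifting defines a surjection
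\[\Phi:\LMod(X)\to\SMod(\wX)/\Deck(p),\]
and $p$ has the {\it Birman--Hilden property} if $\Phi$ is injective.

The problem of deciding which covers have this property was taken up by Winarski \cite{W}; see also the survey of Margalit and Winarski \cite{MW}. The following is known.
\begin{itemize}
\item {\it Regular and unbranched covers:} These have the property, by work of Birman and Hilden \cite{BH}, Maclachlan and Harvey \cite{MH}, and Aramayona, Leininger, and Souto \cite{ALS}.
\item {\it Fully ramified covers:} Winarski unified these results by proving the Birman--Hilden property for covers with {\it property NU}, meaning that no branch point has an unramified preimage \cite[Theorem 1.1]{W}. Her theorem has been extended to nonorientable surfaces by Atalan and Medetogullari \cite{AM}, and to infinite type and infinite degree by Colin, Hidalgo, Jim\'enez Rolland, Morales, and Quispe \cite{CHJMQ}. Both extensions retain property NU.
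\item {\it Covers with unramified preimages:} A construction in \cite[Section 4]{ALS} leads to special examples that have the Birman--Hilden property. On the other hand, apart from degenerate cases, simple covers of degree at least three do not have it \cite[Theorem 1.3]{W}.
\end{itemize}
We give a sufficient condition that is weaker than property NU, and we show that it is also necessary for covers with a simple branch point.

\p{Unramified preimages} The easiest form of our result involves only ramification numbers.

\begin{theorem}\label{numerical}
Let $p:\wX\to X$ be a finite branched cover of surfaces with $\chi(\wX)<0$. Let $x$ be a branch point, and let $u\geq0$ be the number of its unramified preimages. If every preimage of every other branch point has ramification number at least $u+2$, then $p$ has the Birman--Hilden property.
\end{theorem}

The case $u=0$ is Winarski's theorem for branched covers. Since $u+2$ never exceeds the degree of $p$, we also obtain the following.

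\begin{corollary}\label{one}
Let $p:\wX\to X$ be a finite branched cover of surfaces with $\chi(\wX)<0$. If $p$ has only one branch point, or more generally if all branch points but one have a single preimage, then $p$ has the Birman--Hilden property.
\end{corollary}

\p{Anchors} Give $\wX$ a complete hyperbolic metric of finite area. Let $H$ be its universal cover, $\partial H$ the circle at infinity, and $q:H\to X$ the composite map. By an {\it arc} we mean a simple arc in $X$ that joins two distinct branch points and otherwise avoids $B$. For an arc $\alpha$, the sets $p^{-1}(\alpha)$ and $q^{-1}(\alpha)$ are graphs whose edges are the lifts of $\alpha$. A {\it ray} in $q^{-1}(\alpha)$ is an embedded infinite edge path that converges to a point of $\partial H$.

Let $\wx\in\wX$ be a ramified point, let $x=p(\wx)$, and let $\hx\in H$ be a lift of $\wx$. We call $\wx$ an {\it anchor} if the following holds:
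\begin{quote}
For every arc $\alpha$ starting at $x$, every edge of $q^{-1}(\alpha)$ at $\hx$ is the first edge of a ray from $\hx$.
\end{quote}
When $X$ is not the sphere, this just says that no edge at $\wx$ cuts off a tree from the finite graph $p^{-1}(\alpha)$, and only finitely many arcs need to be examined (Section \ref{recognizing}). Our main theorem is the following.

\begin{theorem}\label{main}
Let $p:\wX\to X$ be a finite branched cover of surfaces with $\chi(\wX)<0$. If $p$ has an anchor, then $p$ has the Birman--Hilden property.
\end{theorem}

The proof occupies Section \ref{proof}. In Section \ref{covers} we deduce Theorem \ref{numerical}, and we construct covers that have an anchor although every branch point has an unramified preimage.

Winarski's argument projects bigons from $\wX$ to $X$, and this fails when a bigon contains an unramified preimage. We show instead that an anchor gives an equivariant, order-preserving injection from the set of lifted arcs at $\hx$ to $\partial H$. Ordering arcs by their ends at infinity is an idea of Nielsen and Thurston (see \cite{SW}), and Honda, Kazez, and Mati\'c \cite{HKM} compare arcs through chains of disjoint ones, as we will. Our last step is modeled on Birman and Hilden \cite{BH}, who use the deck rotation about a ramified point to show that an isotopy cannot drag that point around an essential loop. Here there may be no deck rotation, but the rotation still acts on the set of lifted arcs.

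\p{Curve lifting} A simple closed curve is {\it essential} if it does not bound a disk with at most one puncture or marked point. A cover has the {\it weak curve lifting property} if each essential simple closed curve in $X$ has some essential component in its preimage. Winarski showed that the Birman--Hilden property implies the weak curve lifting property \cite[Proposition 1.2]{W}. The converse is false, and one unramified point is enough to make it fail.

\begin{theorem}\label{counter}
For every $g\geq0$ there is a $4$-fold cover $p:\wX\to X$ of the closed surface of genus $g$, with five branch points and $\chi(\wX)<0$, such that:
\begin{enumerate}
\item exactly one point of $p^{-1}(B)$ is unramified;
\item every component of the preimage of every essential simple closed curve is essential;
\item $p$ does not have the Birman--Hilden property.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{WCL}. It shows in particular that $u+2$ cannot be replaced by $u+1$ in Theorem \ref{numerical}. For related noninjectivity results, in the setting of Thurston maps of marked spheres, see Koch, Pilgrim, and Selinger \cite{KPS}.

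\p{Simple branch points} A branch point is {\it simple} if one of its preimages has ramification number $2$ and the rest are unramified. A single such point is enough for a complete answer, whatever the other branch points are.

\begin{theorem}\label{simple}
Let $p:\wX\to X$ be a finite branched cover of surfaces with $\chi(\wX)<0$, where $X\setminus B$ is not a sphere with three punctures. Suppose that $x$ is a simple branch point, with ramified preimage $\wx$. The following are equivalent:
\begin{enumerate}
\item $p$ has the Birman--Hilden property;
\item $p$ has the weak curve lifting property;
\item $\wx$ is an anchor;
\item $p$ factors as $\wX\to Y\to X$, where $Y\to X$ is unbranched over $x$ and each point of $Y$ over $B\setminus\{x\}$ has a single preimage in $\wX$.
\end{enumerate}
\end{theorem}

For example, in prime degree condition (4) says that all other branch points are totally ramified. We prove Theorem \ref{simple} in Section \ref{Simple}, where we also deduce that the degree in Theorem \ref{counter} is the least possible.

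The diagram below summarizes the implications, for covers that have a branch point and for which $X\setminus B$ is not a sphere with three punctures. We do not claim that anchors are necessary in general, and the classification of all covers with the Birman--Hilden property remains open.
\[
\xymatrix@C=4em{\text{NU}\ar[r]&\text{Anchor}\ar@{=>}[r]^-{\text{Thm \ref{main}}}&\text{BH}\ar[r]^-{\text{\cite{W}}}&\text{WCL}\ar@/^1.5pc/@{-->}[ll]^{\text{given a simple branch point}}}
\]

\section{Branched Covers and Anchors}\label{covers}
This section explains how to recognize anchors, derives Theorem \ref{numerical} from Theorem \ref{main}, and gives examples that lie outside the scope of Theorem \ref{numerical}.

\subsection{Branched covers}
We keep the notation $p$, $B$, $H$, $q$ of the introduction, and we always assume $\chi(\wX)<0$. Write $X^\circ=X\setminus B$; then $\chi(X^\circ)<0$. The {\it ramification number} of a point of $\wX$ or $H$ is the local degree of $p$ or $q$ there. It equals the valence of that point in any of the graphs $p^{-1}(\alpha)$ or $q^{-1}(\alpha)$ of which it is a vertex.

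\begin{lemma}\label{disk}
Let $J\subset X$ be an arc, a simple loop, or a properly embedded line or half-line, and suppose that $X\setminus J$ is connected. Let $\Delta\subset H$ be a compact disk with $\partial\Delta\subset q^{-1}(J)$. Then every point of $X\setminus J$ has a preimage in the interior of $\Delta$, and all points of $X^\circ\setminus J$ have the same finite number of preimages in $\Delta$.
\end{lemma}
\begin{proof}
The set $\Delta\setminus q^{-1}(J)$ is a nonempty union of components of $q^{-1}(X\setminus J)$, and it maps properly to $X\setminus J$. It is therefore a finite branched cover of this connected surface.
\end{proof}

We denote this number of preimages by $\deg\Delta$.

\subsection{Recognizing anchors}\label{recognizing}
Call an edge $\varepsilon$ of $p^{-1}(\alpha)$ at $\wx$ a {\it dead end} if, after the interior of $\varepsilon$ is deleted, the component containing its other endpoint is a tree that does not contain $\wx$.

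\begin{lemma}\label{deadend}
Let $\alpha$ be an arc starting at $x$, and suppose that $q^{-1}(\alpha)$ is a forest. An edge at $\hx$ is the first edge of a ray if and only if its image $\varepsilon$ in $\wX$ is not a dead end.
\end{lemma}
\begin{proof}
A ray projects to an infinite edge path without backtracking, and no such path begins with a dead end. If $\varepsilon$ is not a dead end, then either it lies on a cycle or it begins an embedded path leading to a cycle. Follow this path and then go around the cycle forever. The resulting path does not backtrack, so its lift to the forest $q^{-1}(\alpha)$ is embedded. A nontrivial deck transformation of $H\to\wX$ shifts a tail of this lift into itself, so the lift converges to a fixed point of that transformation in $\partial H$.
\end{proof}

\begin{lemma}\label{forest}
If $X$ is not the closed sphere, then $q^{-1}(\alpha)$ is a forest for every arc $\alpha$.
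\end{lemma}
\begin{proof}
A cycle in $q^{-1}(\alpha)$ would bound a compact disk $\Delta$. By Lemma \ref{disk}, $X=q(\Delta)\cup\alpha$ is compact, and so it has positive genus. Choose a nonseparating simple closed curve $\delta$ in $X^\circ$ disjoint from $\alpha$. The interior of $\Delta$ meets $q^{-1}(\delta)$ and hence contains a component of it, which must be a circle. A nonzero power of $\delta$ is then nullhomotopic in $X$, which is false.
\end{proof}

So, unless $X$ is the sphere, a ramified point $\wx$ is an anchor exactly when no arc produces a dead end at $\wx$. The mapping classes having a lift that fixes $\wx$ form a finite-index subgroup of $\Mod(X)$. This subgroup has finitely many orbits of isotopy classes of arcs, and it is enough to test one arc from each orbit.

\begin{proof}[Proof of Theorem \ref{numerical}, assuming Theorem \ref{main}]
If $X^\circ$ is a sphere with three punctures, then $\Phi$ is injective by Lemma \ref{tf} below. In all other cases we show that any ramified preimage $\wx$ of $x$ is an anchor.

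Let $\alpha$ be an arc from $x$ to $y$. Delete from $p^{-1}(\alpha)$ the $u$ unramified preimages of $x$ and their $u$ edges. In the graph that remains, every vertex has valence at least $2$. Hence there is no dead end at $\wx$. Let $G\subset q^{-1}(\alpha)$ be the preimage of the remaining graph. It contains all cycles of $q^{-1}(\alpha)$ and all preimages of $y$.

By Lemmas \ref{deadend} and \ref{forest}, it remains to show that $G$ has no cycles when $X$ is the sphere. There are then at least four branch points, so there is an arc $\delta$ disjoint from $\alpha$. The graph $G'=q^{-1}(\delta)$ is disjoint from $G$, and its vertices also have valence at least $2$. Suppose that one of these two graphs has a cycle. Among all cycles in either graph, choose one bounding a disk $\Delta$ with as few points of $q^{-1}(B)$ as possible. By Lemma \ref{disk}, the interior of $\Delta$ contains a vertex of the other graph, and therefore a whole component of it. This component is finite, so it contains a cycle, contradicting the choice of $\Delta$.
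\end{proof}

\subsection{Constructing covers with anchors}
In Theorem \ref{numerical} the unramified preimages all lie over one branch point. Theorem \ref{main} imposes no such restriction, because there can be points that no lift of a simple arc reaches from $\wx$. As in \cite[Section 4]{ALS}, the construction passes to a cover and then singles out only some of the preimages of $B$.

\begin{proposition}\label{everywhere}
Let $X$ be a closed surface of positive genus and let $B\subset X$ be finite and nonempty. There is a cover of $X$ with branch set $B$ that has an anchor and has an unramified preimage over every point of $B$.
\end{proposition}
\begin{proof}
Let $Z\to X$ be an unbranched cyclic cover of degree $3$, with deck group generated by $\sigma$. Label the preimages of each $z\in B$ as $z_i=\sigma^i(z_0)$, and put $W=\{z_1,z_2:z\in B\}$. Let $Y\to Z$ be the regular cover, branched over $W$, with deck group $H_1(Z\setminus W;\Z/2)$. Fix $x\in B$ and two distinct points $\bar x,w_x\in Y$ over $x_0$.

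Let $y\in B\setminus\{x\}$. By lifting paths from $\bar x$, we identify the points of $Y$ over $y_0$ with the mod $2$ homology classes of paths $\eta$ from $x_0$ to $y_0$ in $Z\setminus W$. The endpoints of $\sigma(\eta)$ lie in $W$ and those of $\eta$ lie in $\sigma(W)$, so the mod $2$ intersection number $\eta\cdot\sigma(\eta)$ depends only on the class of $\eta$. Adding a small loop about $y_1$ to $\eta$ changes this number: that loop meets $\sigma(\eta)$ once, and its image, a small loop about $y_2$, misses $\eta$. So we may choose $w_y\in Y$ over $y_0$ for which the number is $1$. If $\eta$ is a lift of an arc in $X$, then $\eta$ and $\sigma(\eta)$ are disjoint. Thus no lift of an arc runs from $\bar x$ to $w_y$.

Let $\wX\to Y$ be a cyclic cover of degree $3$ branched over all preimages of $B$ except the points $w_z$, $z\in B$. It exists because any set of at least two points can be labeled by nonzero elements of $\Z/3$ with sum zero. The preimages of $w_z$ are unramified over $X$. Let $\wx$ be the preimage of $\bar x$. For any arc from $x$, the three edges at $\wx$ have the same second endpoint, so none is a dead end. By Lemmas \ref{deadend} and \ref{forest}, $\wx$ is an anchor.
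\end{proof}

\section{The Weak Curve Lifting Property Is Not Sufficient}\label{WCL}
Here we prove Theorem \ref{counter}. We begin by showing that its first assertion implies its second.

\begin{lemma}\label{strong}
Suppose that $X$ is closed and that at most one point of $p^{-1}(B)$ is unramified. If $\gamma$ is an essential simple closed curve in $X$, then every component of $p^{-1}(\gamma)$ is essential.
\end{lemma}
\begin{proof}
Otherwise an innermost inessential component bounds a disk whose interior is a branched cover, say of degree $d$, of a component $V$ of $X\setminus\gamma$. Let $c_b$ be the number of preimages of $b\in B\cap V$ in this disk. The Riemann--Hurwitz formula gives
\[1=d\,\chi(V)-\sum_{b\in B\cap V}(d-c_b).\]
Hence $V$ is a disk, and it contains at least two branch points since $\gamma$ is essential. We have $d-c_b\geq d/2$, except for at most one $b$, for which $d-c_b\geq(d-1)/2$. The right side is thus at most $1/2$, a contradiction.
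\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take a disk $V\subset X$ containing three points $x,y,z$, an arc $\alpha$ from $x$ to $y$, and an arc $\beta$ from $x$ to $z$, with $\alpha\cap\beta=\{x\}$. We define a connected $4$-fold cover of $V$ by describing the preimage of $\alpha\cup\beta$ as a ribbon graph. Its edges are $a_1,\dots,a_4$ over $\alpha$ and $b_1,\dots,b_4$ over $\beta$. Its vertices, with their edges in cyclic order, are:
\begin{itemize}
\item over $x$: $(a_1,b_1,a_2,b_2,a_3,b_3)$ and $(a_4,b_4)$;
\item over $y$: $(a_1,a_2)$ and $(a_3,a_4)$;
\item over $z$: $(b_2,b_3)$ and $(b_1,b_4)$.
\end{itemize}
The monodromy around $\partial V$ is the product of a $3$-cycle and two double transpositions, so it is a $3$-cycle. Every $3$-cycle is a product of two $4$-cycles, since $(1234)(1243)=(132)$. We can therefore extend the cover over $X$ by adding two totally ramified branch points and giving the handles trivial monodromy. Then $\chi(\wX)=4(2-2g)-12<0$. Assertion (1) is clear, and (2) follows from Lemma \ref{strong}.

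Let $T_\alpha$ and $T_\beta$ be the Dehn twists about the boundaries of regular neighborhoods of $\alpha$ and $\beta$. The graph $p^{-1}(\alpha)$ is connected and its only cycle is $a_1\cup a_2$. So the preimage of the neighborhood of $\alpha$ is an annulus with this core, and $T_\alpha^{12}$ lifts to a power of the Dehn twist about $a_1\cup a_2$. In the same way $T_\beta^{12}$ lifts to a power of the twist about $b_2\cup b_3$. These two curves meet only at the ramified point over $x$, and the cyclic order shows that they do not cross there. They can thus be made disjoint, and
\[[T_\alpha^{12},T_\beta^{12}]\in\ker\Phi.\]
In $X$ the two twisting curves have geometric intersection number $2$. Nonzero powers of two Dehn twists commute only if this number is zero \cite[Section 3.3]{primer}. So the commutator is nontrivial, proving (3).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
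Throughout this section $\wx$ is an anchor with ramification number $m\geq2$, and $x$ and $\hx$ are as in the introduction. The kernel of $\Phi$ consists of the classes of homeomorphisms that have a lift isotopic to the identity. We will show that such a class fixes every arc from $x$.

\subsection{Reductions}
The first lemma does not use the anchor. Its proof is that of \cite[Proposition 4.2]{W}.

\begin{lemma}\label{tf}
The kernel of $\Phi$ is torsion free. In particular it is trivial if $X^\circ$ is a sphere with three punctures.
\end{lemma}
\begin{proof}
A class of finite order has a representative $\varphi$ of finite order \cite[Theorem 7.1]{primer}. If the class is in $\ker\Phi$, some lift of $\varphi$ is isotopic to the identity. This lift has finite order and $\chi(\wX)<0$, so it is the identity, and then so is $\varphi$. For the second statement, note that $\Mod(X)$ is finite.
\end{proof}

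Let $X'=X^\circ\cup\{x\}$. If $\chi(X')\geq0$, then $X'$ is an annulus or a torus. Lemma \ref{tf} handles the annulus. In the torus case $\Mod(X)\cong\mathrm{SL}_2(\Z)$ acts faithfully on $H_1(X;\mathbb{Q})$, while $\ker\Phi$ acts trivially because $p$ is surjective on rational homology. So we may assume $\chi(X')<0$. The case in which $X'$ is closed is treated in Section \ref{closed}. Until then we assume that $X'$ has a puncture.

\subsection{Spokes}
Give $X'$ a complete hyperbolic metric of finite area. Let $D$ be its universal cover and fix a lift $x_0\in D$ of $x$. We call the parabolic fixed points in $\partial D$ {\it cusps}; they are dense.

A {\it spoke} is a simple path in $X'$ from $x$ out to a puncture of $X'$. Seen in $X$, it is either an arc starting at $x$ or a path to a puncture of $X$. In the second case each of its lifts starting at $\hx$ converges to a point of $\partial H$, and we regard this lift both as an edge and as a ray. With this convention, for every spoke, every edge at $\hx$ begins a ray.

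\begin{lemma}\label{cusps}
Sending a spoke to the endpoint of its lift from $x_0$ gives a bijection from isotopy classes of spokes to cusps.
\end{lemma}
\begin{proof}
Sliding $x$ along a spoke shrinks the spoke into a small neighborhood of its puncture. Hence two spokes that go to the same puncture differ by a homeomorphism that fixes $x$ and is isotopic to the identity of $X'$. By the Birman exact sequence \cite[Theorem 4.6]{primer}, this is the push of $x$ along some $\gamma\in\pi_1(X',x)$. The lift of this push that fixes $x_0$ acts on $\partial D$ as the deck transformation $\gamma^{\pm1}$. It follows that every cusp occurs. If two spokes give the same cusp, then $\gamma$ fixes that cusp, so $\gamma$ is a power of the loop that follows the first spoke and circles its puncture. The push is then a power of the Dehn twist about the boundary of a neighborhood of that spoke, and it fixes the spoke.
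\end{proof}

\p{Framings} Let $\Sigma_D$ and $\Sigma_H$ be the universal covers of
\[(D\cup\partial D)\setminus\{x_0\}\quad\text{and}\quad(H\cup\partial H)\setminus\{\hx\}.\]
Identify the boundary of each with $\R$, so that the counterclockwise generator of the deck group acts by $t\mapsto t+1$. Let $U$ be the universal cover of a small punctured disk about $x$. This punctured disk lifts homeomorphically to a punctured neighborhood of $x_0$, and it is covered $m$ times by a punctured neighborhood of $\hx$. We may therefore regard $U$ as a subset of both $\Sigma_D$ and $\Sigma_H$. One turn of $U$ generates the deck group of $\Sigma_D$, and $m$ turns generate the deck group of $\Sigma_H$.

A {\it framing} of a spoke is a lift of its initial germ to $U$. It determines a lift of the spoke to $\Sigma_D$, whose endpoint lies in the preimage $C\subset\R$ of the set of cusps. By Lemma \ref{cusps}, this identifies $C$ with the set of isotopy classes of framed spokes. Let $\alpha_t$ be the spoke corresponding to $t\in C$. To be definite, we take it to be geodesic for a fixed complete hyperbolic metric of finite area on $X^\circ$.

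The framing also selects an edge $\varepsilon_t$ of $q^{-1}(\alpha_t)$ at $\hx$, together with a lift to $\Sigma_H$ of each ray that begins with $\varepsilon_t$. Let $E(t)\subset\R$ be the set of endpoints of these lifted rays. Since $\wx$ is an anchor, $E(t)$ is nonempty. We have
\[\alpha_{t+1}=\alpha_t,\qquad \varepsilon_{t+m}=\varepsilon_t,\qquad E(t+m)=E(t)+1.\]

Recall that any lift of a homeomorphism of a finite-area hyperbolic surface extends to the circle at infinity. For a lift obtained by lifting an isotopy from the identity, the extension is the identity. An isotopy of spokes extends to an isotopy of $X$ fixing $B$, which lifts to $\wX$, to $H$, and to $\Sigma_H$. Thus $E(t)$ can be computed from any representative of the framed spoke.

\p{Equivariance} Let $\varphi$ be a homeomorphism of $X$ with a lift $\widetilde\varphi$ that fixes $\wx$. Lift $\widetilde\varphi$ to the homeomorphism $\widehat\varphi$ of $H$ that fixes $\hx$, and choose any further lift to $\Sigma_H$. There is a unique lift of $\varphi$ to $\Sigma_D$ that agrees with it on the part of $U$ near $x$. Let $A$ and $G$ be the increasing homeomorphisms of $\R$ given by these lifts on $\partial\Sigma_D$ and $\partial\Sigma_H$, respectively. Both commute with translation by $1$. Since $\widehat\varphi$ carries rays over a spoke to rays over its image,
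\begin{equation}\label{equivariance}
E(A(t))=G(E(t))\qquad\text{for all }t\in C.
\end{equation}

\subsection{Bigons}
Cut $X'$ into a single ideal polygon along disjoint simple geodesics that run between punctures. The lifts of this polygon tile $D$, and every cusp is a vertex of a tile. Call $s,t\in C$ {\it adjacent} if they lie over the two ends of a side of a tile.

\begin{lemma}\label{fan}
The spokes corresponding to the vertices of a tile meet in $X'$ only at $x$. If $s$ and $t$ are adjacent, then $\alpha_s\cup\alpha_t$ does not separate $X$.
\end{lemma}
\begin{proof}
Join an interior point $w$ of the tile to its vertices by geodesics. These project to simple paths in $X'$ that meet only at their origin. The union of two consecutive ones is isotopic to one of the cutting geodesics, and so does not separate. Apply a compactly supported isotopy of $X'$ whose lift carries $w$ to $x_0$. The paths become spokes with the required cusps. Both properties persist when the spokes are replaced by their geodesic representatives in $X^\circ$.
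\end{proof}

In particular, for points of $C$ lying over the vertices of one tile, the lifted spokes in $\Sigma_D$ are disjoint. Their germs in $U$ therefore occur in the same order as the points themselves.

Suppose that $s<t<s+m$ lie over vertices of one tile. A {\it bigon from $s$ to $t$} is a compact disk $\Delta\subset H$ with the following two properties. Its boundary consists of two paths from $\hx$, one in $q^{-1}(\alpha_s)$ beginning with $\varepsilon_s$ and one in $q^{-1}(\alpha_t)$ beginning with $\varepsilon_t$. Near $\hx$, it is the sector swept out counterclockwise from $\varepsilon_s$ to $\varepsilon_t$.

The next lemma is the key step. The idea is that a ray entering a bigon must leave it again, and in doing so it cuts off a smaller bigon.

\begin{lemma}\label{bigons}
If $s<t<s+m$ and $s,t$ are adjacent, then there is no bigon from $s$ to $t$.
\end{lemma}
\begin{proof}
By Lemmas \ref{disk} and \ref{fan}, a bigon $\Delta$ between adjacent points has a degree $\deg\Delta\geq1$. If $\Delta'\subsetneq\Delta$ are two such bigons, possibly for different pairs of points, then $\deg\Delta'<\deg\Delta$. Indeed, it suffices to count the preimages of $q(w)$ for a generic point $w$ of $\Delta\setminus\Delta'$.

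Suppose that the lemma fails, and choose $s$, $t$, and a bigon $\Delta$ from $s$ to $t$ of least degree. The side determined by $s$ and $t$ belongs to two tiles. For at least one of them, the open interval $(s,t)$ contains a point lying over a vertex. Fix such a tile, and let
\[s=t_0<t_1<\dots<t_r=t,\qquad r\geq2,\]
be all the points of $[s,t]$ over its vertices. Consecutive points in this list are adjacent.

Put $\Delta_0=\Delta$. Suppose that $i\leq r-2$ and that $\Delta_i\subseteq\Delta$ is a bigon from $t_i$ to $t_r$. A ray beginning with $\varepsilon_{t_{i+1}}$ starts into the interior of $\Delta_i$. It leaves every compact set and never returns to $\hx$, so it first meets $\partial\Delta_i$ again at a point other than $\hx$. If this point is on the side beginning with $\varepsilon_{t_i}$, then the ray cuts off a bigon from $t_i$ to $t_{i+1}$ properly contained in $\Delta$, contrary to minimality. So the point is on the other side, and the ray cuts off a bigon $\Delta_{i+1}\subsetneq\Delta_i$ from $t_{i+1}$ to $t_r$. After $r-1$ steps we have a bigon $\Delta_{r-1}\subsetneq\Delta$ from $t_{r-1}$ to $t_r$, again contrary to minimality.
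\end{proof}

\begin{proposition}\label{monotone}
If $s<t$ are points of $C$, then $\sup E(s)\leq\inf E(t)$.
\end{proposition}
\begin{proof}
Suppose first that $s$ and $t$ are adjacent and $t<s+1$. Take rays beginning with $\varepsilon_s$ and $\varepsilon_t$. If they met at a point other than $\hx$, then the first such point along one of them would give a bigon either from $s$ to $t$ or from $t$ to $s+m$. Lemma \ref{bigons} excludes both. So the lifted rays in $\Sigma_H$ are disjoint. The germ for $s$ precedes the germ for $t$ in $U$, and hence the endpoint of the first ray is at most that of the second.

Next suppose only that $s<t<s+1$. Some finite union of tiles is an ideal polygon that has the images of both $s$ and $t$ as vertices. The points of $[s,t]$ over the vertices of this polygon form an increasing chain in which consecutive terms are adjacent. As all the sets $E(\cdot)$ are nonempty, the inequality follows from the first case. For general $s<t$, subdivide $[s,t]$ by points of $C$ into intervals of length less than $1$.
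\end{proof}

\subsection{The action at infinity}
By Proposition \ref{monotone}, the formula $e(t)=\inf E(t)$ defines a nondecreasing function $e:C\to\R$. It satisfies $e(t+m)=e(t)+1$, and \eqref{equivariance} gives $e\circ A=G\circ e$.

\begin{lemma}\label{strict}
The function $e$ is strictly increasing.
\end{lemma}
\begin{proof}
Let $W$ be the union of the open intervals $I\subset\R$ such that $e$ is constant on $I\cap C$. The frontier of $W$ is closed and nowhere dense. It is invariant under translation by $m$, so its image in $\partial D$ is closed and nowhere dense too. The frontier is also invariant under every map $A$ occurring in \eqref{equivariance}.

The point pushes that have a lift fixing $\wx$ form a finite-index subgroup of $\pi_1(X',x)$. This subgroup acts on $D$ with a quotient of finite area, so all of its orbits in $\partial D$ are dense. It preserves the image of the frontier, which must therefore be empty. Thus $W=\emptyset$ or $W=\R$. The second alternative would make $e$ constant, contradicting $e(t+m)=e(t)+1$.
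\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $X'$ has a puncture]
Let $\varphi$ have a lift $\widetilde\varphi$ isotopic to the identity. By Lemma \ref{tf}, it is enough to show that some positive power of $\varphi$ is trivial in $\Mod(X)$. So we may assume that $\widetilde\varphi$ fixes $\wx$. Then $\widehat\varphi$ acts on $\partial H$ as a deck transformation $g$ of $H\to\wX$. Since $g$ is trivial, parabolic, or hyperbolic, we can choose the lift to $\Sigma_H$ so that $G$ has a fixed point. All orbits of $G$ are then bounded. By the properties of $e$, the orbits of $A$ are bounded as well. So $A$ has a fixed point, and hence has one in every closed interval of length $1$.

We claim that $A$ is the identity. If not, then after replacing $A$ and $G$ by their inverses if necessary, there is $t\in C$ with $A(t)>t$. The sequence $A^k(t)$ increases and stays below $t+1$. By Lemma \ref{strict}, $G^k(e(t))$ increases to a fixed point of $G$ in $(e(t),e(t+1)]$. We also have $A(t+1)>t+1$, so $G$ moves $e(t+1)$ upward, and the fixed point lies in the open interval. The same argument gives a fixed point of $G$ in $(e(t+1),e(t+2))$. Because $m\geq2$,
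\[e(t)<e(t+1)<e(t+2)\leq e(t)+1.\]
So $e(t)$ and $e(t+1)$ project to different components of the complement of the fixed set of $g$ in $\partial H$, and $g$ moves the points of both components in the same direction. This is impossible. The identity has no such components, a parabolic has only one, and a hyperbolic moves its two components in opposite directions. This proves the claim.

The lift of $\varphi$ to $D$ that fixes $x_0$ therefore fixes $\partial D$ pointwise, and $\varphi$ induces the identity on $\pi_1(X',x)$. The mapping class group of $(X',x)$ acts faithfully on this group \cite[Chapter 8]{primer}, so $\varphi$ is trivial in $\Mod(X)$.
\end{proof}

\subsection{Closed surfaces with one branch point}\label{closed}
In the remaining case $X$ is closed of genus at least $2$ and $B=\{x\}$. There are no spokes, and we use the following theorem of Gromov instead \cite[Section 4.4]{Gromov} (see also \cite{CD}). If a closed Riemannian manifold has nonpositive curvature, then any finite cover of it branched along a closed, embedded, totally geodesic submanifold of codimension two is locally CAT(0) in the induced length metric.

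\begin{proof}[Proof of Theorem \ref{main} when $X'$ is closed]
Let $\varphi$ have a lift $\widetilde\varphi$ isotopic to the identity. Then $\varphi_*$ agrees with an inner automorphism on the finite-index subgroup $p_*\pi_1(\wX)$ of $\pi_1(X)$. As in \cite{ALS}, uniqueness of roots in $\pi_1(X)$ shows that $\varphi_*$ is inner. So $\varphi$ is the push of $x$ along some $\gamma\in\pi_1(X,x)$. Suppose that $\gamma\neq1$.

Give $X$ a hyperbolic metric, and let $c:\R/\ell\Z\to X$ be the closed geodesic freely homotopic to $\gamma$, traversed at unit speed. Let $M=X\times\R/\ell\Z$ have the product metric. The graph $L=\{(c(t),t)\}$ is an embedded closed geodesic in $M$. The mapping torus of $\varphi$, together with the circle traced by $x$, is homeomorphic to $(M,L)$ by a map preserving the fibrations over the circle. The mapping torus $\widetilde M$ of $\widetilde\varphi$ is thus a finite cover of $M$ branched along $L$. By Gromov's theorem its universal cover $N$ is CAT(0). Since $N$ is a manifold, every geodesic in $N$ extends to a line \cite[II.5.12]{BrH}.

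As $\widetilde\varphi$ is isotopic to the identity, $\pi_1(\widetilde M)=\pi_1(\wX)\times\langle\zeta\rangle$, where $\zeta$ goes once around the base circle. The image of $\zeta$ in $\pi_1(X)\times\Z$ centralizes $p_*\pi_1(\wX)$, so its first coordinate is trivial. This image therefore acts on $\mathbb{H}^2\times\R$, the universal cover of $M$, by vertical translation through $\ell$.

The set $\Min(\zeta)\subset N$ of points of least displacement is nonempty, closed, and convex. It is invariant under $\pi_1(\widetilde M)$ because $\zeta$ is central. The distance to it is thus a bounded convex function, hence constant on every line, and so $\Min(\zeta)=N$. By \cite[II.6.8]{BrH}, $N$ splits isometrically as $N_0\times\R$, with $\zeta$ acting by translation of the second factor. In particular $\zeta$ belongs to a one-parameter group of isometries.

The points of $N$ with cone angle greater than $2\pi$ form a nonempty, locally finite union of disjoint lines. The one-parameter group preserves this set, so it preserves each line, and hence so does $\zeta$. But such a line maps onto a lift of $L$ to $\mathbb{H}^2\times\R$. This lift is the graph of a nonconstant geodesic of $\mathbb{H}^2$, which no nontrivial vertical translation preserves. We conclude that $\gamma=1$.
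\end{proof}

\section{Covers with a Simple Branch Point}\label{Simple}
In this section $x$ is a simple branch point and $\wx$ is its ramified preimage. A path from $x$ whose interior avoids $B$ has exactly two lifts starting at $\wx$. We will show that each condition of Theorem \ref{simple} is equivalent to the following one:
\begin{itemize}
\item[$(*)$] For every arc starting at $x$, the two lifts starting at $\wx$ have the same endpoint.
\end{itemize}

\subsection{From arcs to paths}
We first remove the word ``simple'' from the definition of the arcs in $(*)$.

\begin{lemma}\label{paths}
Assume $(*)$. Let $\eta$ be any path from $x$ to another branch point, with interior in $X^\circ$. Then the two lifts of $\eta$ starting at $\wx$ have the same endpoint.
\end{lemma}
\begin{proof}
Put $\eta$ in general position and induct on the number of double points. If there are none, we apply $(*)$. Otherwise let $w$ be the first double point along $\eta$, and write $\eta=\eta_1\eta_2\eta_3$, where $\eta_2$ is the loop between the two visits to $w$. Let $w_1$ and $w_2$ be the endpoints of the lifts of $\eta_1$ from $\wx$. The path $\eta_1\eta_3$ has fewer double points than $\eta$, so the lifts of $\eta_3$ from $w_1$ and $w_2$ have the same endpoint.

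Slide the later strand through $w$ back along $\eta_1$ and over $x$. This produces a path $\eta'$ with one double point fewer. It is homotopic to $\eta_1\eta_2\lambda\eta_3$, where $\lambda$ runs back along $\eta_1$, circles $x$, and returns. The monodromy of $\lambda$ exchanges $w_1$ and $w_2$ and fixes the rest of $p^{-1}(w)$. Hence the lifts of $\lambda\eta_3$ and $\eta_3$ from any point of $p^{-1}(w)$ end at the same point. The two lifts of $\eta$ therefore end where the two lifts of $\eta'$ do, and the induction hypothesis applies to $\eta'$.
\end{proof}

\subsection{Proof of Theorem \ref{simple}}
Theorem \ref{main} gives (3)$\Rightarrow$(1), and \cite[Proposition 1.2]{W} gives (1)$\Rightarrow$(2). Four implications remain.

\medskip
(2)$\Rightarrow(*)$. Suppose that the two lifts of an arc $\alpha$ from $\wx$ have different endpoints. All other preimages of $x$ have valence one, so $p^{-1}(\alpha)$ is a forest. Let $\gamma$ be the boundary of a regular neighborhood of $\alpha$. Then every component of $p^{-1}(\gamma)$ bounds a disk. But $\gamma$ is essential, since $X^\circ$ is not a sphere with three punctures, and so (2) fails. This is the obstruction used in \cite[Section 5]{W}.

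\medskip
$(*)\Rightarrow$(3). For an arc $\alpha$ from $x$, the two edges at $\wx$ form a simple closed curve $c_\alpha$. If $X$ is not the sphere, then $c_\alpha$ is homotopically nontrivial by Lemma \ref{forest}. If $X$ is the sphere, choose an arc $\beta$ from $x$ to a third branch point with $\alpha\cap\beta=\{x\}$. Then $c_\alpha$ and $c_\beta$ meet only at $\wx$, where they cross, so again $c_\alpha$ is nontrivial. In both cases the lift of $c_\alpha$ through $\hx$ is a line, and its two halves are the required rays.

\medskip
$(*)\Rightarrow$(4). Let $N$ be the normal closure in $\pi_1(X^\circ)$ of a loop about $x$. Identifying the points of each $N$-orbit in the fibers of $p$ over $X^\circ$ defines an intermediate cover of $X^\circ$. It extends to a factorization $\wX\to Y\to X$ with $Y\to X$ unbranched over $x$.

Let $y$ be another branch point. Choose a base point $w$ in a small disk about $y$, and partition $p^{-1}(w)$ according to the components of the preimage of this disk. The group $N$ is generated by loops that follow some path toward $x$, circle it, and return. Each of them acts on $p^{-1}(w)$ by exchanging the endpoints of the two lifts from $\wx$ of a path from $x$ to $w$. By Lemma \ref{paths}, these endpoints belong to the same part of the partition. So $N$ preserves every part, and distinct points of $p^{-1}(y)$ have distinct images in $Y$.

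\medskip
(4)$\Rightarrow(*)$. The two lifts of an arc from $\wx$ have the same image in $Y$, because $Y\to X$ is unbranched over $x$. The endpoint of this image has a single preimage in $\wX$. \qed

\subsection{Two consequences}
\begin{corollary}
Let $p:\wX\to X$ be a cover of degree at most $3$ with $\chi(\wX)<0$. Then $p$ has the Birman--Hilden property if and only if it has the weak curve lifting property.
\end{corollary}
\begin{proof}
Both properties hold if $X^\circ$ is a sphere with three punctures, and both hold if $p$ has property NU. In all other cases $p$ has a simple branch point and Theorem \ref{simple} applies.
\end{proof}

Finally, the bound in Theorem \ref{numerical} must grow linearly with $u$. For $k\geq2$, consider a cover of a closed surface of degree $2k$ in which the monodromy at $y$ consists of two $k$-cycles and the monodromy at $x$ is a transposition joining them. The product is a $2k$-cycle, so the cover can be completed with three totally ramified branch points, and then $\chi(\wX)<0$. Here $u=2k-2$, and all ramification numbers over $B\setminus\{x\}$ are at least $u/2+1$. Condition $(*)$ fails, so the cover does not have the Birman--Hilden property.

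\end{document}
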